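\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\newcommand{\wh}{\widehat}
\newcommand{\Om}{\Omega}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\begin{center}
{\LARGE\bfseries An Entropy Bohnenblust--Hille Bound and the\\[4pt]
Optimal Fourier-Flat Aaronson--Ambainis Inequality\par}
\vspace{8pt}
Claude. Autonomous unpublished manuscript
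\end{center}

\begin{abstract}
Let $f:\{-1,1\}^n\to[-1,1]$ have degree at most $m$ and variance $V>0$. Put
$I=\sum_A|A|\wh f(A)^2$ and $J=\sum_A|A|^2\wh f(A)^2$. We prove the
Bohnenblust--Hille inequality in the entropy form
\[
 \sum_{A\ne\varnothing}\wh f(A)^2\log\frac{V}{\wh f(A)^2}
 \le I\log\frac{Cm^2VJ^2}{I^4},
\]
with $C$ absolute. The power $m^2$ cannot be lowered. As a consequence, if the
Fourier coefficients have constant modulus on each level, every coordinate has
influence at least $cV^2/m^2$. This is optimal up to the constant $c$ and
replaces the power $m^{14}$ of Slote, Tseng and Volberg. With no flatness
assumption, some coordinate has influence at least
$cV^2m^{-2}\ee^{-4I/V}$, which is optimal whenever the average degree $I/V$ is
bounded. The proof combines a differential inequality for entropy under random
restriction with a weighted estimate for the small increments of $f$. We do not
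decide whether the Bohnenblust--Hille constants are bounded.
\end{abstract}

{\small\tableofcontents}

\section*{Notation guide}
Expectations and $L^p$ norms on cubes refer to the uniform probability measure.
Logarithms are natural, and a term with a zero factor in front of a logarithm is
zero. The constants $c,C,C_0,C_1$ are absolute.

\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Symbol & Meaning & Location\\
\midrule
$\Om_n$, $w_A$, $\partial_j$ & Cube, Walsh character, discrete derivative & \S\ref{sec:statement}\\
$V$, $V_r$ & Variance; Fourier weight of level $r$ & \S\ref{sec:statement}\\
$I$, $J$ & First and second moments of the Fourier degree & \eqref{eq:moments}\\
$H(f)$ & Entropy of the nonconstant Fourier coefficients & \eqref{eq:H}\\
$\cH(G)$ & Entropy of all Fourier coefficients & \eqref{eq:cH}\\
$F_{K,y}$, $t$ & Restriction with free set $K$; density of $K$ & \S\ref{sec:restrict}\\
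$\mu_t$, $\mu_{t,j}$ & Local mean square; its average over $x_j$ & \eqref{eq:mu}\\
$\cL_t(F)$ & Entropy of the increments relative to $\mu_{t,j}$ & \eqref{eq:L}\\
$P_l$ & Chebyshev polynomial, $P_l(\cos\theta)=\cos l\theta$ & \S\ref{sec:cheb}\\
$f_s$, $V(s)$, $I(s)$, $J(s)$ & Smoothed function and its moments & \S\ref{sec:AA}\\
\bottomrule
\end{tabular}
\end{center}

\section{Introduction}

The Bohnenblust--Hille inequality controls the $\ell^{2m/(m+1)}$ norm of the
coefficients of a degree-$m$ polynomial by its supremum norm, uniformly in the
number of variables. On the Boolean cube, Defant, Masty{\l}o and P\'erez
\cite{DMP} obtained a constant subexponential in $m$. After Pellegrino and
Teixeira \cite{PT} had found a polynomial bound on the polydisc, polynomial bounds
on the cube were given by Ivanisvili \cite{Iv} and by Slote, Tseng and Volberg
\cite{STV}, the latter with exponent $2.943$.

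A principal motivation for these estimates is the problem of Aaronson and Ambainis
\cite{AA}: how influential must some variable of a bounded low-degree polynomial
be? Montanaro \cite{Mo} answered it with a polynomial bound for multilinear forms
whose coefficients have equal modulus. The papers \cite{Iv,STV} treat polynomials
that are flat on each Fourier level, and the bound stated in \cite{STV} is
$c\Var(f)^2/m^{14}$. Turturean \cite{Tu} has since proved the Aaronson--Ambainis
conjecture in full, with the bound $c\Var(f)^{5/2}/m^6$; see also \cite{HMP}.

This leaves the question of the true exponents. A Chebyshev polynomial of the
mean of the coordinates shows that nothing beyond $\Var(f)^2/m^2$ is possible. We
prove that this is the correct order in two situations: for flat polynomials,
whatever their average degree, and for arbitrary polynomials of bounded average
degree. Flatness is needed only as an upper bound, and a distortion exponential in
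the level is allowed.

Our tool is a Bohnenblust--Hille inequality for the entropy of the Fourier
coefficients. We state its limits plainly. It does not give a new bound for the
$\ell^{2m/(m+1)}$ constant. Whether that constant is bounded, and what the optimal
Aaronson--Ambainis exponents are for general polynomials, are not settled here.

Several ideas come from earlier work. Bounding Fourier entropy by repeated random
restriction and hypercontractivity goes back to Kelman, Kindler, Lifshitz, Minzer
and Safra \cite{KKLMS}, and Han \cite{Han} follows an entropy through restrictions
one coordinate at a time. Section~\ref{sec:restrict} can be read as an
infinitesimal form of the random splitting in \cite{PT,STV}. Composition with
Chebyshev polynomials appears in the Agarwal--Ben-David bound for fractional block
sensitivity, which is presented in \cite{Tu}. There it is combined with Markov's
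inequality, whereas we combine it with Parseval's identity and a weight.

\section{Statement and proof design}\label{sec:statement}

Let $\Om_n=\{-1,1\}^n$ and $w_A(x)=\prod_{j\in A}x_j$. For
$F=\sum_A\wh F(A)w_A$ put
\[
 \partial_jF=\sum_{A\ni j}\wh F(A)w_{A\setminus\{j\}},
 \qquad \Inf_j(F)=\norm{\partial_jF}_2^2 .
\]
Thus $\partial_jF$ does not depend on $x_j$, and
$F(x)-F(x^{\oplus j})=2x_j\partial_jF(x)$, where $x^{\oplus j}$ is $x$ with its
$j$th sign reversed. Define
\begin{equation}\label{eq:moments}
 I(F)=\sum_A|A|\,|\wh F(A)|^2=\sum_j\Inf_j(F),
 \qquad J(F)=\sum_A|A|^2|\wh F(A)|^2 .
\end{equation}
For a nonconstant real function $f$ we abbreviate $V=\Var(f)$, $I=I(f)$,
$J=J(f)$ and $V_r=\sum_{|A|=r}\wh f(A)^2$, and we set
\begin{equation}\label{eq:H}
 H(f)=\sum_{A\ne\varnothing}\wh f(A)^2\log\frac{V}{\wh f(A)^2}.
\end{equation}

\begin{theorem}[Entropy Bohnenblust--Hille bound]\label{thm:main}
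Every nonconstant $f:\Om_n\to[-1,1]$ of degree at most $m$ satisfies
\begin{equation}\label{eq:main}
 H(f)\le I\log\frac{C_1m^2VJ^2}{I^4}.
\end{equation}
\end{theorem}

To see the connection with the usual inequality, suppose that $f$ is
$r$-homogeneous. Jensen's inequality gives
$\norm{\wh f}_{2r/(r+1)}^2\ge V\exp(H(f)/I)$. A Bohnenblust--Hille bound with
constant $B$ therefore implies $H(f)\le I\log(B^2/V)$. In this case
\eqref{eq:main} reads $H(f)\le I\log(C_1m^2/V)$. The point of
Theorem~\ref{thm:main} is that it handles all levels together, with the smallest
possible power of the total degree $m$.

\begin{definition}
Let $\Lambda\ge1$. We call $f$ \emph{$\Lambda$-diffuse} if
\begin{equation}\label{eq:diffuse}
 \wh f(A)^2\le\Lambda^{2r}\,V_r\binom nr^{-1}
 \qquad\text{whenever }|A|=r\ge1 .
\end{equation}
Following \cite{STV}, we call $f$ \emph{levelwise $\Lambda$-Fourier-flat} if there
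are numbers $\alpha_r\ge0$ with $\alpha_r\le|\wh f(A)|\le\Lambda\alpha_r$ whenever
$|A|=r\ge1$.
\end{definition}

Levelwise $\Lambda$-flat functions are $\Lambda$-diffuse. The second class is much
larger, because its members may vanish on all but an exponentially small fraction
of each level. For example, a flat $k$-linear form on $k$ blocks of size $N$ is
$\sqrt{\ee}$-diffuse, since $\binom{kN}{k}\le(\ee N)^k$.

\begin{theorem}[Optimal exponents for flat spectra]\label{thm:flat}
Let $f:\Om_n\to[-1,1]$ be nonconstant and of degree at most $m$. If $f$ is
$\Lambda$-diffuse, then
\begin{equation}\label{eq:flat-avg}
 \frac1n\sum_{j=1}^n\Inf_j(f)\ge\frac{c\,V^2}{\Lambda^2m^2}.
\end{equation}
If $f$ is levelwise $\Lambda$-Fourier-flat, then every coordinate $j$ satisfies
\begin{equation}\label{eq:flat-each}
 \Inf_j(f)\ge\frac{c\,V^2}{\Lambda^4m^2}.
\end{equation}
\end{theorem}

\begin{theorem}[Optimal exponents at bounded average degree]\label{thm:avg}
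Every nonconstant $f:\Om_n\to[-1,1]$ of degree at most $m$ satisfies
\[
 \max_j\Inf_j(f)\ge\frac{c\,V^2}{m^2}\,\ee^{-4I/V}.
\]
\end{theorem}

Appendix~\ref{app:sharp} gives, for every $m$ and every order of magnitude of $V$,
an exactly flat function with $I\le10V$ whose influences are all $O(V^2/m^2)$. So
both theorems are sharp up to constants.

The argument has four parts.
\begin{enumerate}
\item Restricting to a random set of density $t$ changes the suitably normalized
Fourier entropy by at most $2I\log(1/t)$.
\item At the density $t=I/J$, the remaining entropy is controlled by the pointwise
sizes of the increments $\partial_jf$, measured against a local mean square of $f$.
\item Increments much smaller than $I/m$ carry little of the total influence. This
holds even after weighting by the local mean square. The three parts together give
Theorem~\ref{thm:main}.
\item We apply the result to a smoothed copy of $f$. The amount of smoothing is
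chosen through a differential inequality, so that $J$ is eliminated with no
logarithmic loss.
\end{enumerate}

\section{Entropy under random restriction}\label{sec:restrict}

For a complex function $G$ on any cube, define
\begin{equation}\label{eq:cH}
 \cH(G)=\sum_A|\wh G(A)|^2\log\frac{\norm G_2^2}{|\wh G(A)|^2}.
\end{equation}
This quantity is homogeneous of degree two. When $\norm G_2=1$, it is the Shannon
entropy $\mathsf H(S)$ of the random set $S$ with law $|\wh G|^2$. We write $S_j$
for the indicator of the event $j\in S$.

Apart from basic properties of Shannon entropy, the only outside result used in
the proofs of the three theorems is the logarithmic Sobolev inequality. Put
$\Ent(u)=\E u\log u-\E u\log\E u$.

\begin{theorem}[Gross \cite{Gr}; see also \cite{OD}]\label{thm:LSI}
Every complex function $G$ on a Boolean cube satisfies $\Ent(|G|^2)\le2I(G)$.
\end{theorem}

The complex case follows from the real one, because $I(|G|)\le I(G)$.

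\begin{lemma}[Fixing one coordinate]\label{lem:one}
Let $G$ be a complex function on $\{-1,1\}^K$, and let $G^{j,\epsilon}$ be its
restriction to $x_j=\epsilon$. With $\epsilon$ a uniform sign,
\[
 \sum_{j\in K}\bigl(\cH(G)-\E_\epsilon\cH(G^{j,\epsilon})\bigr)\le\cH(G)+2I(G).
\]
\end{lemma}

\begin{proof}
We may assume $\norm G_2=1$. Fix $j$. For $B\subseteq K\setminus\{j\}$ put
$a_B=\wh G(B)$ and $b_B=\wh G(B\cup\{j\})$. The coefficients of $G^{j,\epsilon}$
are $a_B+\epsilon b_B$. Let $(Y,Z)$ be the random pair with
\[
 \Pr\{Y=B,\ Z=\epsilon\}=\tfrac12|a_B+\epsilon b_B|^2 .
\]
Then $Y$ has the same law as $S\setminus\{j\}$, and
$\E_\epsilon\cH(G^{j,\epsilon})=\mathsf H(Y\mid Z)$. By the symmetry of mutual
information and Theorem~\ref{thm:LSI} on two points,
\[
 \mathsf H(Y)-\mathsf H(Y\mid Z)\le\log2-\mathsf H(Z\mid Y)
 =\sum_B\Ent_\epsilon\bigl(|a_B+\epsilon b_B|^2\bigr)
 \le2\sum_B|b_B|^2 .
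\]
Since $\cH(G)=\mathsf H(Y)+\mathsf H(S_j\mid S\setminus\{j\})$, we obtain
\[
 \cH(G)-\E_\epsilon\cH(G^{j,\epsilon})
 \le\mathsf H(S_j\mid S\setminus\{j\})+2\Inf_j(G).
\]
Now sum over $j$ and use
$\sum_j\mathsf H(S_j\mid S\setminus\{j\})\le\sum_j\mathsf H(S_j\mid S_k,\,k<j)
=\mathsf H(S)$.
\end{proof}

For $K\subseteq[n]$ and $y\in\Om_n$, let $F_{K,y}$ be the function of
$(x_j)_{j\in K}$ obtained by giving the other coordinates their values in $y$. For
$0<t\le1$, let $\E_K^t$ denote expectation over a set $K$ that contains each index
independently with probability $t$. Put
\[
 \Phi(t)=\E^t_K\E_y\,\cH(F_{K,y}).
\]

\begin{lemma}[Cost of a random restriction]\label{lem:flow}
For every complex $F$ on $\Om_n$ and $0<t\le1$,
\[
 \cH(F)\le\frac{\Phi(t)}t+2I(F)\log\frac1t .
\]
\end{lemma}

\begin{proof}
Let $\phi(K)=\E_y\cH(F_{K,y})$. Differentiating the polynomial
$\Phi(t)=\sum_Kt^{|K|}(1-t)^{n-|K|}\phi(K)$ gives
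\[
 t\Phi'(t)=\E_K^t\sum_{j\in K}\bigl(\phi(K)-\phi(K\setminus\{j\})\bigr).
\]
Apply Lemma~\ref{lem:one} to each $F_{K,y}$. Since $\E_K^t\E_yI(F_{K,y})=tI(F)$,
we get
\[
 t\Phi'(t)\le\Phi(t)+2tI(F),
 \qquad\text{that is,}\qquad
 \Bigl(\frac{\Phi(t)}t\Bigr)'\le\frac{2I(F)}t .
\]
Integrate from $t$ to $1$ and note that $\Phi(1)=\cH(F)$.
\end{proof}

We next pass from Fourier coefficients to pointwise increments.

\begin{lemma}[Entropy, influences and increments]\label{lem:marginal}
For every complex $G$ on a cube,
\begin{align}
 \cH(G)&\le I(G)+\sum_j\Inf_j(G)\log\frac{\norm G_2^2}{\Inf_j(G)},
 \label{eq:marg1}\\
 \sum_j\Inf_j(G)\log\frac{\norm G_2^2}{\Inf_j(G)}
 &\le\sum_j\E\,|\partial_jG|^2\log\frac{\norm G_2^2}{|\partial_jG|^2}
 +2\sum_{j\ne k}\norm{\partial_j\partial_kG}_2^2 .
 \label{eq:marg2}
\end{align}
\end{lemma}

\begin{proof}
Normalize $\norm G_2=1$. Then $\Pr\{j\in S\}=\Inf_j(G)$, and a bit of mean $p$ has
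entropy at most $p+p\log(1/p)$. Subadditivity of entropy gives \eqref{eq:marg1}.
In \eqref{eq:marg2}, the $j$th term on the left exceeds the $j$th term of the first
sum on the right by exactly $\Ent(|\partial_jG|^2)$. Apply Theorem~\ref{thm:LSI} to
$\partial_jG$.
\end{proof}

Define the local mean squares
\begin{equation}\label{eq:mu}
 \mu_t(x)=\E_K^t\norm{F_{K,x}}_2^2,
 \qquad
 \mu_{t,j}(x)=\tfrac12\bigl(\mu_t(x)+\mu_t(x^{\oplus j})\bigr),
\end{equation}
and the increment entropy
\begin{equation}\label{eq:L}
 \cL_t(F)=\sum_j\E\,|\partial_jF|^2\log\frac{\mu_{t,j}}{|\partial_jF|^2}.
\end{equation}
Averaging $\norm{F_{K,x}}_2^2$ over $x_j$ gives $\norm{F_{K\cup\{j\},x}}_2^2$.
Hence
\begin{equation}\label{eq:mu-cond}
 \mu_{t,j}(x)=\E_K^t\bigl[\norm{F_{K,x}}_2^2\bigm| j\in K\bigr].
\end{equation}

\begin{proposition}[Reduction to increments]\label{prop:reduction}
For every complex $F$ on $\Om_n$ and $0<t\le1$,
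\[
 \cH(F)\le\cL_t(F)+I(F)+2tJ(F)+2I(F)\log\frac1t .
\]
\end{proposition}

\begin{proof}
Apply \eqref{eq:marg1} and \eqref{eq:marg2} to $G=F_{K,y}$, and average over $K$
and $y$. The term $I(G)$ averages to $tI(F)$. The second derivatives contribute
\[
 2t^2\sum_A|A|(|A|-1)|\wh F(A)|^2\le2t^2J(F).
\]
The point $x$ assembled from $x_K$ and $y_{[n]\setminus K}$ is uniform and
independent of $K$. The logarithmic terms therefore average to
\[
 t\sum_j\E_x\,|\partial_jF(x)|^2\;
 \E_K^t\Bigl[\log\frac{\norm{F_{K,x}}_2^2}{|\partial_jF(x)|^2}\Bigm| j\in K\Bigr].
\]
By concavity of the logarithm and \eqref{eq:mu-cond}, this is at most
$t\cL_t(F)$. Thus $\Phi(t)/t\le\cL_t(F)+I(F)+2tJ(F)$, and Lemma~\ref{lem:flow}
finishes the proof.
\end{proof}

\section{A weighted estimate for small increments}\label{sec:cheb}

Neither boundedness nor the degree has been used so far. Both enter in this
section.

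\begin{lemma}[Weighted energy]\label{lem:energy}
Let $\omega$ be a complex function of degree at most $m$, and let
$G:\Om_n\to[-1,1]$ have degree at most $lm$. Then
\[
 \sum_j\E\,|\omega|^2(\partial_jG)^2\le2(l+2)m\norm\omega_2^2 .
\]
\end{lemma}

\begin{proof}
The discrete product rule reads
$\partial_j(\omega G)(x)=\omega(x)\partial_jG(x)+G(x^{\oplus j})\partial_j\omega(x)$.
Since $|G|\le1$, the sum in question is at most $2I(\omega G)+2I(\omega)$. A
function of degree at most $D$ has total influence at most $D$ times its squared
$L^2$ norm. Use this with $D=(l+1)m$ for $\omega G$ and with $D=m$ for $\omega$.
\end{proof}

\begin{proposition}[Small increments carry little influence]\label{prop:small}
Let $f:\Om_n\to[-1,1]$ have degree at most $m$. Let $\mu$ be a finite sum of
functions $|\omega|^2$, where each $\omega$ has degree at most $m$. Then, for every
$\delta>0$,
\begin{equation}\label{eq:small}
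 \sum_j\E\bigl[\mu\,(\partial_jf)^2\one_{\{|\partial_jf|\le\delta\}}\bigr]
 \le56\pi^2m\delta\,\E\mu .
\end{equation}
\end{proposition}

\begin{proof}
Since $|\partial_jf|\le1$, we may assume $\delta\le1$. Put
$k=\lfloor1/\delta\rfloor$, so that $k\ge1/(2\delta)$ and $(k+1)\delta\le2$. Write
$f/2=\cos\theta$ with $\theta\in[\pi/3,2\pi/3]$. The function
$G_l=P_l(f/2)=\cos l\theta$ is bounded by $1$ and has degree at most $lm$.

Consider an edge in direction $j$ on which $|\partial_jf|\le\delta$. Let
$\varphi\pm\alpha$, with $\alpha\ge0$, be the values of $\theta$ at its ends. Then
$\varphi\in[\pi/3,2\pi/3]$, $\alpha\le\pi/6$, and
\[
 |\partial_jG_l|=|\sin l\varphi|\,|\sin l\alpha| .
\]
Take $l=1$ and use $\sqrt3/2\le\sin\varphi\le1$ and
$3\alpha/\pi\le\sin\alpha\le\alpha$. This gives
\[
 \tfrac12|\partial_jf|\le\alpha\le\tfrac34|\partial_jf| .
\]
For $l\in\{k,k+1\}$ it follows that $l\alpha\le3/2<\pi/2$, and hence
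$\sin l\alpha\ge k|\partial_jf|/\pi$. Moreover,
\[
 \sin^2k\varphi+\sin^2(k+1)\varphi=1-\cos\varphi\cos(2k+1)\varphi\ge\tfrac12 .
\]
We conclude that, at every point,
\[
 (\partial_jf)^2\one_{\{|\partial_jf|\le\delta\}}
 \le\frac{2\pi^2}{k^2}\bigl((\partial_jG_k)^2+(\partial_jG_{k+1})^2\bigr).
\]
Multiply by $\mu$, sum over $j$, and apply Lemma~\ref{lem:energy} to each square in
$\mu$. The left side of \eqref{eq:small} is at most
\[
 \frac{2\pi^2}{k^2}\cdot2(2k+5)m\,\E\mu\le\frac{28\pi^2m}{k}\,\E\mu
 \le56\pi^2m\delta\,\E\mu .\qedhere
\]
\end{proof}

\section{Proof of the entropy Bohnenblust--Hille estimate}\label{sec:proof}

Let $f$ be as in Theorem~\ref{thm:main}, and put
\begin{equation}\label{eq:F}
 F=f-\E f+i\sqrt V .
\end{equation}
Then $\partial_jF=\partial_jf$, $|F|^2\ge V$ and $\norm F_2^2=2V$. In particular,
\[
 I(F)=I,\qquad J(F)=J,\qquad H(f)\le\cH(F).
\]
The imaginary constant keeps the local mean squares from being smaller than the
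variance.

\begin{proposition}[Bound for the increment entropy]\label{prop:L}
For the function \eqref{eq:F} and every $0<t\le1$,
\[
 \cL_t(F)\le I\log\frac{C_0m^2V}{I^2}.
\]
\end{proposition}

\begin{proof}
By Parseval's identity,
\[
 \mu_t(x)=\E_K^t\sum_{B\subseteq K}|\wh{F_{K,x}}(B)|^2 .
\]
Each coefficient here is a function of $x$ of degree at most $m$. So
Proposition~\ref{prop:small} applies to $\mu=\mu_t$, and $\E\mu_t=2V$. As
$\partial_jf$ does not depend on $x_j$, we may replace $\mu_t$ by $\mu_{t,j}$ in
the $j$th term of \eqref{eq:small}.

Let $\nu$ be the probability measure on pairs $(j,x)$ with masses
$2^{-n}(\partial_jf(x))^2/I$. On its support, define
\[
 u=\frac{m|\partial_jf(x)|}{I}>0,\qquad v=\frac{\mu_{t,j}(x)}V\ge1 .
\]
Put $a=112\pi^2$. With $\delta=\sigma I/m$, inequality \eqref{eq:small} becomes
\begin{equation}\label{eq:tail}
 \E_\nu\bigl[v\one_{\{u\le\sigma\}}\bigr]\le a\sigma\qquad(\sigma>0).
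\end{equation}
We have the pointwise bounds
\[
 u^{-1/2}\one_{\{u\le1\}}
 =\one_{\{u\le1\}}+\frac12\int_0^1\one_{\{u\le\sigma\}}\frac{d\sigma}{\sigma^{3/2}},
 \qquad
 u^{-2}\one_{\{u>1\}}\le2\int_1^\infty\one_{\{u\le\sigma\}}\frac{d\sigma}{\sigma^3}.
\]
By \eqref{eq:tail}, each of these two functions, multiplied by $v$, has
$\nu$-expectation at most $2a$. Since $v\ge1$ and $z^{1/4}\le1+z$ for $z\ge0$,
\[
 \E_\nu\Bigl(\frac v{u^2}\Bigr)^{1/4}
 \le\E_\nu\bigl[vu^{-1/2}\one_{\{u\le1\}}\bigr]+1
   +\E_\nu\bigl[vu^{-2}\one_{\{u>1\}}\bigr]\le4a+1 .
\]
Jensen's inequality gives $\E_\nu\log(v/u^2)\le\log C_0$, with $C_0=(4a+1)^4$.
Finally,
\[
 \frac{\cL_t(F)}I=\log\frac{m^2V}{I^2}+\E_\nu\log\frac v{u^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t=I/J$, which lies in $(0,1]$. Propositions~\ref{prop:reduction} and
\ref{prop:L} give
\[
 H(f)\le\cH(F)\le I\log\frac{C_0m^2V}{I^2}+3I+2I\log\frac JI .
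\]
This is \eqref{eq:main} with $C_1=\ee^3C_0$.
\end{proof}

\section{The Aaronson--Ambainis consequences}\label{sec:AA}

Let $f:\Om_n\to[-1,1]$ be nonconstant and of degree at most $m$. For $s\ge0$ put
\[
 f_s=\sum_A\ee^{-s|A|/2}\wh f(A)w_A .
\]
This function is an average of translates of $f$. It is therefore bounded by $1$,
and it is nonconstant and of degree at most $m$. Also $\Inf_j(f_s)\le\Inf_j(f)$.
Write $V(s)$, $I(s)$, $J(s)$ for the quantities $V,I,J$ of $f_s$. Then
\begin{equation}\label{eq:ode}
 V'(s)=-I(s),\qquad I'(s)=-J(s),\qquad V=\int_0^\infty I(s)\,ds .
\end{equation}

A small Fourier weight on very high levels can make $J$ large. The next lemma
removes this effect.

\begin{lemma}[Choice of the smoothing time]\label{lem:time}
\leavevmode
\begin{enumerate}
\item[(a)] There is $s\ge0$ with $J(s)^3/I(s)^5\le27I/V^3$.
\item[(b)] There is $s\ge0$ with $J(s)/I(s)\le2I/V$ and $I(s)\ge V/2$.
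\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) fails. Then, for all $s\ge0$,
\[
 \bigl(I(s)^{-2/3}\bigr)'=\frac23\,\frac{J(s)}{I(s)^{5/3}}>\frac{2I^{1/3}}V .
\]
Together with \eqref{eq:ode}, this gives the contradiction
\[
 V=\int_0^\infty I(s)\,ds
 <\int_0^\infty\Bigl(I^{-2/3}+\frac{2I^{1/3}}Vs\Bigr)^{-3/2}ds=V .
\]

For (b), let $s_0\in[0,\infty]$ be the first time at which $J(s)/I(s)\le2I/V$. On
$[0,s_0)$ we have $I(s)\le I\ee^{-2Is/V}$, so $\int_0^{s_0}I(s)\,ds\le V/2$. By
\eqref{eq:ode}, $s_0$ is finite and $I(s_0)\ge V(s_0)\ge V/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Smoothing multiplies each level by a constant, so every $f_s$ is
$\Lambda$-diffuse. Let $V_r(s)\le V(s)$ be its level weights. Use
\eqref{eq:diffuse}, then $\binom nr\ge(n/r)^r$, and then Jensen's inequality for
the probability weights $rV_r(s)/I(s)$:
\[
 H(f_s)\ge\sum_{r=1}^nV_r(s)\log\frac{\binom nr}{\Lambda^{2r}}
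 \ge\sum_{r=1}^nrV_r(s)\log\frac n{\Lambda^2r}
 \ge I(s)\log\frac{nI(s)}{\Lambda^2J(s)} .
\]
Comparison with Theorem~\ref{thm:main}, applied to $f_s$, yields
\[
 n\le C_1\Lambda^2m^2\,V(s)\frac{J(s)^3}{I(s)^5}.
\]
Choose $s$ as in Lemma~\ref{lem:time}(a) and use $V(s)\le V$. We obtain
\[
 n\le27C_1\Lambda^2m^2\frac I{V^2},
\]
which is \eqref{eq:flat-avg} with $c=1/(27C_1)$.

If $f$ is levelwise $\Lambda$-flat, then $V_r\le\Lambda^2\binom nr\alpha_r^2$. As
in \cite{STV}, every coordinate then satisfies
\[
 \Inf_j(f)\ge\sum_{r=1}^n\frac rn\binom nr\alpha_r^2\ge\frac I{\Lambda^2n}.
\]
So \eqref{eq:flat-each} follows from \eqref{eq:flat-avg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Let $F$ be given by \eqref{eq:F}. For $t=1$, every $\mu_{t,j}$ is the constant
$\norm F_2^2=2V$. Inequality \eqref{eq:marg2} and Proposition~\ref{prop:L} give
\[
 I\log\frac{2V}{\max_j\Inf_j(f)}\le\cL_1(F)+2J
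 \le I\log\frac{C_0m^2V}{I^2}+2J .
\]
Hence
\[
 \max_j\Inf_j(f)\ge\frac{2I^2}{C_0m^2}\,\ee^{-2J/I}.
\]
Apply this to $f_s$, with $s$ as in Lemma~\ref{lem:time}(b). Since smoothing does
not increase any influence,
\[
 \max_j\Inf_j(f)\ge\frac{V^2}{2C_0m^2}\,\ee^{-4I/V}.\qedhere
\]
\end{proof}

\section{Comments on the mechanism}

\begin{remark}[Why a weight is needed]
Without the weight, Proposition~\ref{prop:small} says that typical increments have
size at least of order $I/m$. The increment entropy, however, compares an increment
with the local size of $f$, and the influence may be concentrated where this size
is large. The weighted estimate \eqref{eq:tail} says that the increments are
correspondingly larger there. This is what produces the factor $V$ in
Proposition~\ref{prop:L}, and with it the optimal power of the variance.
\end{remark}

\begin{remark}[Boolean functions]
If $f$ takes the values $\pm1$, use $F=f$ in Proposition~\ref{prop:reduction}. Then
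$\mu_{t,j}=1$ and $|\partial_jf|\in\{0,1\}$, so $\cL_t(f)=0$. Consequently
\[
 \cH(f)\le2I\log(J/I)+3I .
\]
This is an estimate of the type proved in \cite{KKLMS}, with explicit constants.
\end{remark}

\section{Comments on the exponent}

\begin{remark}[The constant $2$ is exactly what is needed]
Suppose that Lemma~\ref{lem:flow} had a constant $\kappa$ in place of $2$. For a
flat $r$-homogeneous function, the same argument would give influences at least of
order $r^{2-\kappa}V^2/m^2$. The optimal bound therefore depends on the sharp
constant in Theorem~\ref{thm:LSI}, and on carrying it through the restriction
process with no further loss. This is why coordinates are removed continuously
rather than by repeated bicoloring.
\end{remark}

\begin{remark}[What remains open]
The term $2I\log(1/t)$ is the only obstacle to letting $t\to0$ in
Proposition~\ref{prop:reduction}. Replacing it by $O(I)$ would improve the
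homogeneous case of \eqref{eq:main} to $H(f)\le I\log(C/V)$, which is the entropy
form of a bounded Bohnenblust--Hille constant. It would also prove the Fourier
entropy--influence conjecture.

For the Aaronson--Ambainis problem, the gap lies elsewhere. Put
\[
 D=\sum_j\Inf_j(f)\log\frac V{\Inf_j(f)}-H(f),
\]
a quantity that measures the dependence between the coordinates of the spectral
sample. Theorem~\ref{thm:main} implies
\[
 \max_j\Inf_j(f)\ge\frac{I^4}{C_1m^2J^2}\,\ee^{-D/I}.
\]
So, among functions with $JV=O(I^2)$, the bound $cV^2/m^2$ can fail only when $D/I$
is large. Our method gives no polynomial control of $\ee^{D/I}$, and in that regime
one still has to use \cite{Tu}.
\end{remark}

\appendix
\section{Sharpness of the exponents}\label{app:sharp}

\begin{proposition}
Let $m\ge1$, let $k\in\{m-1,m\}$ be odd, and let $n\ge16k^2$. Put
$\bar x=(x_1+\dots+x_n)/n$ and $f(x)=P_k(\bar x)$. Then $|f|\le1$, $\deg f\le m$,
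and $f$ is levelwise $1$-Fourier-flat. Moreover,
\[
 \frac{3k^2}{10n}\le V\le\frac{k^2}n,\qquad I\le10V,\qquad
 \Inf_j(f)\le\frac{136V^2}{m^2}\quad(1\le j\le n).
\]
\end{proposition}

\begin{proof}
The function is symmetric, hence flat on each level. It is odd, so $V=\E f^2$.
Since $|P_k(z)|=|\sin(k\arcsin z)|$, we have $|P_k(z)|\le k|z|$ on $[-1,1]$, and
$|P_k(z)|\ge2k|z|/\pi$ for $|z|\le1/k$. Using $\E\bar x^2=1/n$ and
$\E\bar x^4\le3/n^2$, we find
\[
 \frac{k^2}n\ge V\ge\frac{4k^2}{\pi^2}\,\E\bigl[\bar x^2-k^2\bar x^4\bigr]
 \ge\frac4{\pi^2}\cdot\frac{13}{16}\cdot\frac{k^2}n\ge\frac{3k^2}{10n}.
\]

Let $z=n^{-1}\sum_{i\ne j}x_i$, so that
$\partial_jf=\frac12\bigl(P_k(z+1/n)-P_k(z-1/n)\bigr)$. We have
$|P_k'|\le2k/\sqrt3$ on $[-1/2,1/2]$ and $|P_k'|\le k^2$ on $[-1,1]$. Also
$\Pr\{|z|>1/4\}\le16/n\le k^{-2}$. Therefore
\[
 \Inf_j(f)\le\frac{4k^2}{3n^2}+\frac{k^4}{n^2}\cdot\frac1{k^2}\le\frac{3k^2}{n^2}.
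\]
It follows that $I\le3k^2/n\le10V$ and $\Inf_j(f)\le34V^2/k^2$. Finally,
$k\ge m/2$.
\end{proof}

As $n$ varies, $V$ takes every order of magnitude in $(0,1]$. Hence
Theorems~\ref{thm:flat} and~\ref{thm:avg} are sharp up to constants for
$\Lambda=1$ and for $I/V\le10$, respectively. The proof of Theorem~\ref{thm:flat}
then shows that $m^2$ cannot be replaced by $o(m^2)$ in Theorem~\ref{thm:main}.

\end{document}
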